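# Supersingular hyperelliptic curves in characteristic 2: genus 9 to 12, and bounds in every genus

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathcal{HS}_g$ be the locus of smooth supersingular hyperelliptic curves of genus $g$ over an algebraically closed field of characteristic 2.

**Previous results.** Van der Geer and van der Vlugt [GV] showed that the curves $y^2+y=\sum c_ix^{2^i+1}$ are supersingular, so $\dim\mathcal{HS}_{2^n}\ge n$. Scholten and Zhu [SZ1] proved that $\mathcal{HS}_{2^n-1}$ is empty for $n\geq2$. They also proved that the generic hyperelliptic curve of 2-rank zero and genus $g\ge3$ is not supersingular, so $\dim\mathcal{HS}_g\le g-2$. Blache's first-vertex results [B] give a bounded number of further equations.

In [SZ2], Scholten and Zhu determined $\mathcal{HS}_g$ for $g\le8$. They showed that $\mathcal{HS}_9$ is a finite subset of the family $y^2+y=x^{19}+c^8x^9+c^3x$, and asked whether $c=0,1$ give all of it. Their table is still the one used by Yamaguchi and Harashita [YH] in 2026. Certain linear families have been classified through finite monodromy: those spanned by monomials [KT], and the families $sx^a(x-1)^b+tx$ [GR].

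**New results.**

**Theorem 1.**

1. $\mathcal{HS}_9$ consists of exactly two curves, $y^2+y=x^{19}$ and $y^2+y=x^{19}+x^9+x$.
2. For $g=10$ and $g=12$ we have $\dim\mathcal{HS}_g=3$. There is exactly one irreducible component of dimension 3. It is the closure of the family
$$y^2+y=z^{g+1}+bz^3+cz,\qquad z=x^2+ax,\quad a\ne0.$$
3. $\mathcal{HS}_{11}$ is finite.

Thus, for $g\le 12$, positive-dimensional families exist exactly when $g\in\{2,4,5,6,8,10,12\}$, and then $\dim\mathcal{HS}_g=\lfloor\log_2g\rfloor$.

The curves in (2) have the extra automorphism $x\mapsto x+a$. This disproves Conjecture 2 of [YH], which predicts that the generic automorphism group is $\{\pm1\}$ whenever $g$ is not a power of 2.

**Theorem 2.**

1. For all $g\geq2$, we have $\dim\mathcal{HS}_g\le g-1-\lfloor(2g+2)/7\rfloor<5g/7$.
2. If $g=5\cdot2^n$ or $g=6\cdot 2^n$, then $\dim\mathcal{HS}_g\ge n+2$.
3. Let $Q\geq 2$ be a power of 2 and let $r\ge1$, with $(Q,r)\ne(2,1)$. If $2g_0+1=(Q^{2r+1}+1)/(Q+1)$, then $\dim\mathcal{HS}_{2^ng_0}\ge n+r$ for all $n\geq0$.

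We do not decide whether $\mathcal{HS}_{11}$ is empty, or whether $\mathcal{HS}_{10}$ and $\mathcal{HS}_{12}$ have smaller components.

The criterion behind Theorem 1 develops the path-counting idea of [SZ2, B]. It works directly at slope $1/2$, over a skew field, and remains usable after the cheapest paths cancel. Apart from quoted results, the proofs use no computer calculation.

## 2. Conventions

All the loci are defined over $\mathbb F_2$, so we work over $\mathbb F=\overline{\mathbb F}_2$. Put $d=2g+1$. A hyperelliptic curve of 2-rank zero has the form
$$X_f:\ y^2+y=f(x)=\sum_{\ell\le d,\ \ell\text{ odd}}c_\ell x^\ell,\qquad c_d\neq0 .$$

For a polynomial $P$, let $\operatorname{red}P$ be the unique polynomial with only odd exponents that is congruent to $P$ modulo $\{R^2+R\}$. This operation involves roots of 2-power order, which do not affect dimension counts. For $g\geq 2$, the isomorphism classes are the orbits of $f\mapsto\operatorname{red}f(\alpha x+\beta)$. Stabilizers are finite, so these orbits have dimension 2.

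We use the following facts.

* **(F1)** [SZ1, Prop. 4.1]. If $\ell<d$ and $\binom d\ell$ are both odd, every such curve has an equation with $c_d=1$ and $c_\ell=0$, and only finitely many.
* **(F2)** [SZ1, Thm. 1.1]. If $9\le g\le12$ and $X_f$ is supersingular, then $c_{15}=0$.
* **(F3)** [SZ2]. The polynomials $x^{11}+bx^3+cx$ and $x^{13}+bx^3+cx$ give two-dimensional supersingular families. Every curve in $\mathcal{HS}_9$ is given by some $x^{19}+c^8x^9+c^3x$, and $c=0,1$ give supersingular curves.

## 3. Proof of Theorem 2

**Upper bound.** Let $V\cong\mathbb A^{g+1}$ be the space of polynomials of degree at most $d$ with only odd exponents. The action $f(x)\mapsto f(\lambda x)$ has positive weights. Let $Z\subset V$ be the closure of the set of supersingular $f$ of degree $d$, which we may assume nonempty. Then $\dim Z=\dim\mathcal{HS}_g+2$, and every component of $Z$ contains $0$.

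If $f\in Z$ has degree at least 3, then $X_f$ is supersingular. Indeed, it is a positive-genus component of the stable reduction of a supersingular curve, so its Jacobian is a factor of a supersingular abelian variety.

Put $e=\lfloor(d+1)/7\rfloor$. Consider the map $u\mapsto\operatorname{red}(u^7)\in V$ on the $e$-dimensional space of polynomials with $u(0)=0$ and $\deg u\le e$. If $u\ne0$, the curve $y^2+y=u^7$ dominates $y^2+y=x^7$, which has genus 3 and is not supersingular. Hence $\operatorname{red}(u^7)$ has degree at least 3 and lies outside $Z$.

After a Frobenius twist, this map is a weighted homogeneous morphism whose fibre over $0$ is $\{0\}$. It is therefore finite. Its image is a closed irreducible cone of dimension $e$ that meets $Z$ only at $0$. The affine dimension theorem gives $\dim Z+e\le g+1$, which proves (1).

**Lower bounds.** Let $T_g$ be the set of $f$ of degree $2g+1$ such that $X_{f+cx}$ is supersingular for all $c$. It is a union of orbits, and $\dim\mathcal{HS}_g\ge\dim T_g-2$. We claim that
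$$\dim T_{2g}\ge\dim T_g+1.$$

For $\varphi\in T_g$ and $a\ne0$, put $z=x^2+ax$ and $f=\operatorname{red}\varphi(z)$. (The polynomials $(x^2+x)^m$ are among those studied in [GR].) Then $\deg f=4g+1$.

The curve $X_f$ is a $(\mathbb Z/2)^2$-cover of the $z$-line. Its intermediate quotients are $\mathbb P^1$, $X_\varphi$ and $X_{\varphi+z/a^2}$. Its Jacobian is isogenous to the product of theirs, so it is supersingular. Adding $cz$ to $\varphi$ adds $(ac+c^{1/2})x$ to $f$, and every linear term arises in this way. So $f\in T_{2g}$.

Given $f$, there are finitely many possible $a$, because $x\mapsto x+a$ lifts to an automorphism of $X_f$. Given $f$ and $a$, the polynomial $\varphi$ is determined up to adding $z/a^2$. This proves the claim. With (F3) it proves (2), and it shows that the families in Theorem 1(2) have dimension 3 in moduli.

For (3), consider $f=\sum_{i=0}^rb_ix^{(Q^{2i+1}+1)/(Q+1)}$ with $b_r\neq0$, of degree $d_0=2g_0+1$. The substitution $x\mapsto x^{Q+1}$ gives a curve of [GV], so $f\in T_{g_0}$. Here $d_0>2Q$, the other exponents are at most $d_0/2$, and $\binom{d_0}{Q}$ is odd. Hence $x^{d_0-Q}$ has coefficient $b_r\beta^Q$ in $\operatorname{red}f(x+\beta)$, so a nontrivial translation leaves the family. Thus $\dim T_{g_0}\ge r+2$, and the claim gives (3). ∎

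## 4. A criterion for supersingularity

Let $f$ be defined over $\mathbb F_q$, where $q=2^e$. Write $W=W(\mathbb F)$, with Frobenius $\sigma$, Teichmüller lifts $\widehat c$, and $\operatorname{ord}2=1$. Let $\gamma\in\mathbb Z_2$ be the root of $\sum_{i\geq0} z^{2^i}/2^i$ with $\operatorname{ord}\gamma=1$.

Call a series $F\in W(\mathbb F_q)[[x]]$, convergent on the closed unit disc, a *splitting function* if
$$\prod_{i<n}F^{\sigma^i}\big(\widehat\xi^{\,2^i}\big)=(-1)^{\operatorname{Tr}f(\xi)}\qquad(e\mid n,\ \xi\in\mathbb F_{2^n}).$$

**Lemma 3.** There is a splitting function $F=1+\gamma\sum_{\ell\text{ odd}}a_\ell x^\ell$ with $\operatorname{ord}a_\ell\ge\ell/d-1$ and
$$a_\ell\equiv\widehat c_\ell+\gamma\sum_{k\ge1}\ \sum_{\substack{i\le j\\ i+j=2^k\ell}}\sigma^{-k}(\widehat c_i\widehat c_j)\pmod4.\tag{1}$$
In particular, $4\mid a_\ell$ for $\ell>d$.

*Proof.* Start with Dwork's splitting function $H=\prod_\ell \mathrm{AH}(\gamma\widehat c_\ell x^\ell)$, where $\mathrm{AH}(z)=1+z+z^2+\cdots$ is the Artin–Hasse series. It lies in the 2-adically complete ring $\{\sum b_nx^n:\operatorname{ord}b_n\ge n/d\}$.

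Let $H_0(x^2)$ be the even part of $H$, and replace $H$ by $H(x)H_0^{\sigma^{-1}}(x)/H_0(x^2)$. This lies in the same ring, and it is again a splitting function because the new factors telescope.

If $H_0\equiv1\pmod{2^m}$, then modulo $2^{m+1}$ the operation just replaces each nonconstant term $bx^{2n}$ by $\sigma^{-1}(b)x^n$. After finitely many steps we therefore have $H_0\equiv1\pmod{2^{m+1}}$. So the iteration converges to a series with even part 1. The initial case $m=2$ gives (1). ∎

### The linear system

Let $\pi^2=\gamma$ and $O=W[\pi]$, with $\sigma\pi=\pi$. Form the twisted ring $O[[\tau]]$, in which $\tau a=\sigma(a)\tau$. Let $\mathcal O$ be the $\pi$-adic completion of $O[[\tau]][\tau^{-1}]$. It is a noncommutative discrete valuation ring, whose valuation we normalize by $\nu(\pi)=1$. Its residue skew field is $\mathbb F((\tau))$, with
$$\tau c=c^2\tau .$$

We use a function $h$ on the positive integers. For odd $j<d$ it is given by the table below. For odd $j\ge d$ put $h(j)=\lfloor\log_2j\rfloor$. For $i$ odd and $k\geq1$ put $h(2^ki)=h(i)+k-2$. Put $\omega_j=h(j)$ for odd $j\ge5$, and $m=\omega_1+\omega_3-h(3)$.

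| Case | Assumed zero | $h(1),h(3),\dots,h(d-2)$ | $\omega_1,\omega_3$ | $m$ |
|---|---|---|---|---|
| 9 | all but $c_1,c_9,c_{19}$ | 0,0,1,2,2,1,3,2,2 | 1,0 | 1 |
| 10 | $c_{15},c_{17}$ | 0,1,2,2,2,3,3,2,2,3 | 2,2 | 3 |
| 11 | $c_{15},c_{21}$ | 0,1,2,2,3,2,3,3,3,3,3 | 2,2 | 3 |
| 12a | $c_{15},c_{17}$ | 0,2,3,3,3,3,3,4,4,4,4,4 | 3,3 | 4 |
| 12b | $c_{15},c_{17},c_{19},c_{23}$ | 0,2,2,3,2,3,3,3,3,3,3,4 | 2,3 | 3 |

Introduce unknowns $Z_j$ for odd $j$, and write
$$[2^ki]=\tau^kZ_i\qquad(i\text{ odd}).$$
For example, $[20]=\tau^2Z_5$ and $[24]=\tau^3Z_3$. The *rows* of our system are
$$Z_j=\sum_\ell\pi^{\omega_j-h(j+\ell)}a_\ell[j+\ell]\qquad(j\ge5),$$
$$E_j=-\pi^{\omega_j-h(j)}Z_j+\sum_\ell\pi^{\omega_j-h(j+\ell)}a_\ell[j+\ell]\qquad(j=1,3).$$

All the coefficients are integral. For $j<d$ and $\ell\le d$ this is read from the table. For the other terms, note that $h(N)\le\lceil\log_2N\rceil-2$ for even $N$. Also, if $\ell>d$ and $o=\operatorname{ord}a_\ell$, then $o\geq2$ and $\ell\le(o+1)d$.

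* If $j\ge d$, then $j+\ell\le2j$ for $\ell\le d$, and $j+\ell\le2^oj$ for $\ell>d$. This gives integrality.
* If $j<d<\ell$, then $j+\ell<2^{o+5}$, so the coefficient has valuation at least $\omega_j+o-3$.

In the second situation we can say more. In cases 9–11 we have $h(N)\le\lfloor\log_2N\rfloor-2$, so the valuation is at least $\omega_j+o-2$. In case 12b with $j\le19$ it is at least $\omega_j$, since $o=2$ forces $j+\ell\le94$ and $h(j+\ell)\le4$. In row 3 of case 9 it is positive, since $o=2$ forces $j+\ell\le60$.

By iteration, the rows $j\ge5$ express each $Z_j$ as a left $O[[\tau]]$-linear combination of $Z_1,Z_3$. Thus $(E_1,E_3)^t=B(Z_1,Z_3)^t$ for some $B\in M_2(O[[\tau]])$.

**Proposition 4.** Suppose that $X_f$ is supersingular.

(a) Modulo $\pi$, the equations $E_1=E_3=0$ have a nonzero solution $(Z_1,Z_3)$ over $\mathbb F((\tau))$.

(b) Suppose that one of the two linear forms $E_1,E_3$ has a unit coefficient. At each of its zeros in $\mathcal O^2$, the other form is divisible by $\pi^m$.

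*Proof.* Let $F_n=\prod_{i<n}F^{\sigma^i}(x^{2^i})$ and $\psi(\sum b_nx^n)=\sum b_{2n}x^n$. The operator $\alpha=\psi^e\circ F_e$ is compact on the series without constant term that converge on a closed disc of radius slightly greater than 1. Dwork's trace formula [D] gives
$$\det(1-T\alpha)=\prod_{i\ge0}L(q^iT)(1-q^{i+1}T),$$
where $L$ is the numerator of the zeta function of $X_f$.

By supersingularity, the eigenvalues of $\pi^{-e}\alpha$ are integral. The Riesz decomposition [S] splits this operator into a finite-dimensional part with integral characteristic polynomial and a part of spectral radius less than 1. Hence its powers are bounded. It follows that the series
$$G_{ji}=\sum_{n\ge0}\pi^{-n}\big(\text{coefficient of }x^{2^ni-j}\text{ in }F_n\big)\tau^n\qquad(i,j\in\{1,3\})$$
lie in $O[[\tau]][1/\pi]$. Also $G\equiv I\pmod\tau$.

Consider the graph on the odd positive integers with an edge $j\to i$ of weight $\pi^{2-k}a_\ell\tau^k$ whenever $j+\ell=2^ki$. Since $F-1$ is odd, $G_{ji}$ is the sum of the weights of all paths from $j$ to $i$. Cutting paths at their visits to $\{1,3\}$ gives $G=(I-R)^{-1}$, where $R$ sums the nonempty paths with no intermediate visit to $\{1,3\}$. By construction,
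$$B=-\operatorname{diag}(\pi^{\omega_1},\pi^{\omega_3})\,(I-R)\operatorname{diag}(1,\pi^{-h(3)}).$$
Let $\mu$ be the valuation of the Dieudonné determinant over $\mathcal O[1/\pi]$. Then $\mu(B)=m-\mu(G)$.

We claim that $\mu(H)\le\nu(\det H|_{\tau=0})$ for every $H\in M_2(O[[\tau]])$ whose constant term is nonsingular. This is clear if $H$ is invertible modulo $\pi$ over $\mathbb F((\tau))$. Otherwise its rows satisfy a relation modulo $\pi$ with coefficients in $\mathbb F[[\tau]]$, one of which is 1. Perform a lift of that row operation, and divide the resulting row by $\pi$. Both sides of the inequality drop by 1, so the claim follows by induction.

Applying the claim to $\pi^nG$ for large $n$ gives $\mu(G)\le0$. Thus $\mu(B)\ge m\geq 1$, which proves (a). For (b), column operations over $\mathcal O$ turn the given row of $B$ into $(1,0)$. The second entry of the other row then has valuation $\mu(B)$. ∎

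### How we compute

Expand $Z=Z^0+\pi Z'+\pi^2Z''+\cdots$ using Teichmüller digits, and regard $Z^0,Z',Z''$ as elements of $\mathbb F((\tau))$. Since 2 is a unit times $\pi^2$, orders 0 and 1 are calculations in characteristic 2.

In displayed rows we write $c_\ell$ for $a_\ell$. At order 2 this omits some *extra terms*: carries from order 0, the corrections in (1), and terms with $\ell>d$. In each row $j$ that we calculate to order 2, the extra terms involve only powers of $\tau$ that occur in some $[N]^0$ with $h(N)\ge\omega_j$.

The symmetry $(\pi,\tau)\mapsto(-\pi,-\tau)$ shows that, in each series computed below, all exponents have the same parity.

From now on $X_f$ is supersingular and $c_d=1$. We write
$$t=c_{21},\quad u=c_{19},\quad v=c_{13},\quad w=c_{11},\quad s=c_7 .$$
The assumptions of cases 9, 10, 11 and 12a are justified by (F1)–(F3).

## 5. Genus 9

Put $b=c_9=c^8$ and $c_1=c^3$. By (1), $4\mid a_\ell$ unless $\ell\in\{1,5,7,9,19\}$. Modulo $\pi$ the rows are
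$$E_1=[20],\qquad E_3=Z_3+c_1[4]+b[12]+[22],$$
$$Z_5=b[14]+[24],\qquad Z_7=b[16]+[26],$$
$$Z_{11}=b[20]+[30],\qquad Z_{13}=[32],\qquad Z_{15}=c_1[16].$$

Take the solution given by Proposition 4(a). Then $Z_5=0$, so $Z_3=(b^{3/8}\tau^2+b^{1/8}\tau^4)Z_1$ and $Z_1\ne0$. Substitution gives
$$0=E_3=\big((b^{3/8}+c_1)\tau^2+(b^{1/8}+b^{5/2})\tau^4+(b^{3/2}+c_1^4)\tau^6\big)Z_1 .$$
The middle coefficient is $c+c^{20}$, so $c=0$ or $c^{19}=1$.

For $\zeta^{19}=1$, the substitution $x\mapsto\zeta x$ replaces $c$ by $\zeta^{13}c$. We may therefore take $c\in\{0,1\}$, and both curves are supersingular by (F3). They are not isomorphic, because a nontrivial translation creates an $x^{17}$ term. This proves Theorem 1(1).

## 6. Genus 10

The rows we need are
$$\begin{aligned}
E_1&=u[20]+[22]+\pi(s[8]+c_9[10]+w[12]+v[14])+\pi^2(Z_1+c_3[4]+c_5[6]),\\
E_3&=v[16]+u[22]+[24]+\pi(Z_3+c_5[8]+s[10]+c_9[12]+w[14])+\pi^2(c_1[4]+c_3[6]),\\
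Z_5&=w[16]+u[24]+[26]+\pi(c_3[8]+c_5[10]+s[12]+c_9[14]+v[18])+\pi^2c_1[6],\\
Z_7&=c_9[16]+v[20]+u[26]+[28]+\pi(c_1[8]+c_3[10]+c_5[12]+s[14]+w[18]),\\
Z_9&=s[16]+w[20]+v[22]+u[28]+\pi(c_1[10]+c_3[12]+c_5[14]+c_9[18]+[30]),\\
Z_{11}&=[32]+\pi(c_5[16]+c_9[20]+w[22]+v[24])+\pi^2(c_1[12]+c_3[14]+s[18]+u[30]),\\
Z_{13}&=u[32]+\pi(c_3[16]+s[20]+c_9[22]+w[24]+v[26])+\pi^2(c_1[14]+c_5[18]+[34]).
\end{aligned}$$
Set $Z_1=1$ and solve $E_3=0$ for $Z_3$. Proposition 4(b) gives $E_1^0=E_1'=E_1''=0$.

**Order 0.** We find
$$Z_3^0=v^{1/8}\tau+u^{1/8}\tau^3,\qquad Z_5^0=(w+uv)\tau^4 .$$
Thus $E_1^0=0$ says that $u(w+uv)^4=1$. So $u\ne0$, and $w$ is determined by $u,v$. With $\rho=c_9^4+v/u+u^3$, row 7 gives
$$Z_7^0=c_9\tau^4+\sum_{n\ge0}\rho^{4^n}\tau^{6+2n}.$$
All $Z_j^0$ with $j\ge5$ are $O(\tau^4)$. So the extra terms are $O(\tau^4)$.

**Order 1.** Substitution gives
$$E_1'=(\text{a polynomial in }\tau)+\big(v+u(uw+c_9)^4\tau^2+u^9v^4\tau^4\big)\tau Z_7^0 .$$
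The three coefficients in the bracket sum to $u\rho$. For large $n$, the coefficient of $\tau^{7+2n}$ is therefore $u\rho^{1+2\cdot4^n}$. Hence $\rho=0$, and $c_9$ is determined by $u,v$.

The low-order terms are
$$\begin{aligned}
Z_{11}'&=(c_5+v^2)\tau^4+O(\tau^6),\\
Z_5'&=uv^{1/8}\tau+\big(u^{9/8}+uc_5+uc_9v^{1/2}+c_3+sv^{1/2}\big)\tau^3+O(\tau^5).
\end{aligned}$$
The coefficient of $\tau^3$ in $E_1'$ gives $s=v^{1/2}(w+u^5)$. The coefficient of $\tau^5$ is $uc_3^4$ plus a function of $u,v,c_5$. Thus **$f$ is determined by $(u,v,c_5,c_1)$.**

**Order 2.** We have $Z_3'=v^{1/64}\tau^{-2}+O(1)$ and $Z_{11}'',Z_{13}''=O(\tau)$. Rows 3 and 5 then give $Z_5''=uv^{1/64}\tau^{-2}+O(1)$. The constant term of $E_1''$ gives
$$(w+u^5)v^{1/16}=1 .$$
This fails at $v=0$, so it confines $(u,v)$ to a curve.

Now suppose that $f+\delta x$ is also supersingular, and let $\Delta$ denote the difference between the two calculations. We obtain, in order,
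$$\Delta Z_7'=\delta\tau^3+O(\tau^5),\qquad\Delta Z_9'=O(\tau^5),$$
$$\Delta Z_{11}''=\delta v^{1/2}\tau^3+O(\tau^5),\qquad\Delta Z_{13}''=O(\tau^5),$$
$$\Delta[24]''=\delta\tau^2+O(\tau^4),\qquad\Delta Z_5''=\delta(u+v^{1/4})\tau^2+O(\tau^4).$$
The only extra term of degree 4 in row 1 is $a_{15}[16]$. By (1), $a_{15}\bmod4$ is independent of $c_1$. Hence
$$0=\Delta E_1''=u(u^4+v)\delta^4\tau^4+O(\tau^6).$$
So if $v\ne u^4$, then $c_1$ is determined by $(u,v,c_5)$.

We conclude that the part of the normalized locus with $v\ne u^4$ has dimension at most 2. The part with $v=u^4$ injects into $\mathbb A^3$ by $(u,c_5,c_1)$.

## 7. Genus 11

Put $p=c_{17}$. Set $Z_1=1$ and solve $E_1=0$ for $Z_3$, whose coefficient modulo $\pi$ is $\tau^3+O(\tau^5)$. Then $E_3^0=E_3'=E_3''=0$.

The series $[24]^0$ and $Z_j^0$ ($j\geq5$) are $O(\tau^4)$, and $E_3^0=v\tau^4+O(\tau^6)$. So $v=0$, and the rows become
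$$\begin{aligned}
E_1&=p[18]+u[20]+[24]+\pi(s[8]+c_9[10]+w[12])+\pi^2(Z_1+c_3[4]+c_5[6]),\\
E_3&=p[20]+[26]+\pi(Z_3+c_5[8]+s[10]+c_9[12]+w[14]+u[22])+\pi^2(c_1[4]+c_3[6]),\\
Z_5&=w[16]+u[24]+[28]+\pi(c_3[8]+c_5[10]+s[12]+c_9[14]+p[22])+\pi^2c_1[6],\\
Z_7&=c_9[16]+w[18]+p[24]+u[26]+[30]+\pi(c_1[8]+c_3[10]+c_5[12]+s[14]),\\
Z_9&=[32]+\pi(s[16]+c_9[18]+w[20]+p[26]+u[28])+\pi^2(c_1[10]+c_3[12]+c_5[14]),\\
Z_{11}&=c_5[16]+s[18]+c_9[20]+p[28]+u[30]+[34]+O(\pi),\\
Z_{13}&=u[32]+[36]+\pi(c_3[16]+c_5[18]+s[20]+w[24]+p[30])+\pi^2(c_1[14]+c_9[22]),\\
Z_{15}&=p[32]+O(\pi),\qquad Z_{17}=u[36]+[40]+O(\pi).
\end{aligned}$$

**Order 0.** The equation $E_3^0=0$ reads $p[20]^0=u^2\tau^6+\tau^8$, so $p\ne0$. Rows 1, 7 and 5 give
$$w^4=u^2/p,\qquad c_9^4=p^{-1/4}+up+u^4/p.\tag{2}$$
Put $\beta=(u/p)^{1/8}$ and $\kappa=c_9w^4+pc_9^4+up^2$. Then
$$Z_3^0=(p+uw^4)^{1/8}\tau^3+\beta\tau^5,\qquad Z_5^0=w\tau^4+p^{-1/4}\tau^6,$$
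$$Z_7^0=c_9\tau^4+w\tau^6,\qquad Z_{11}^0=c_5\tau^4+(s+\kappa)\tau^6+O(\tau^8).$$

**Lowest terms.** All $Z_j'$ with $j\geq5$ are $O(\tau^3)$, and $Z_3'=s^{1/8}+O(\tau^2)$. Consequently $[24]''$ and the $Z_j''$ with $j\geq5$ are power series. The constant term of $E_3''$ and the coefficient of $\tau^3$ in $E_3'$ give
$$s=0,\qquad c_5^8=p+uw^4.\tag{3}$$

**Order 1.** We now have
$$\begin{aligned}
Z_9'&=(c_9+w^5+pu^2+uc_9^4)\tau^6+O(\tau^8),\\
Z_{13}'&=c_3\tau^4+(c_5+wc_5^8+p^3)\tau^6+O(\tau^8),\\
Z_7'&=c_1\tau^3+O(\tau^5),\\
Z_5'&=c_3\tau^3+z\tau^5+O(\tau^7),\\
{[24]'}&=\eta\tau^5+\theta\tau^7+O(\tau^9),
\end{aligned}$$
where
$$\begin{aligned}
\eta&=uc_3^4+c_9w^2+wc_5^4,\\
z&=u\eta+c_1^4+c_5w^2+c_9^3+pc_5^2,\\
\theta&=uz^4+p(c_9+w^5+pu^2+uc_9^4)^2+c_9p^{-1/2}+w\beta^4.
\end{aligned}$$
The coefficients of $\tau^5$ and $\tau^7$ in $E_3'$ give
$$pc_3^4+c_3^2=\beta+c_9c_5^4+wc_9^2+uc_5^2,\tag{4}$$
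$$pz^4=(c_5+wc_5^8+p^3)^2+c_9\beta^4+w^3+u\kappa^2.\tag{5}$$

**Order 2.** The series $Z_9'',Z_{13}'',Z_{15}''$ and $Z_{11}'$ are $O(\tau^5)$. Modulo $\tau^4$, rows 1, 7 and 5 read
$$[24]''=1+c_3\tau^2+u\tau^2Z_5'',\qquad Z_7''=p[24]'',\qquad Z_5''=u[24]''+\tau^2Z_7''.$$
So $Z_5''=u+(uc_3+u^6+p^4)\tau^2+O(\tau^4)$.

The only extra term of degree at most 4 in row 3 is $a_{13}[16]$. By (1) it contributes $(c_3+pc_9)^{1/2}\tau^4$. The coefficients of $\tau^2$ and $\tau^4$ in $E_3''$ therefore give
$$pu^4=c_1+\eta^{1/8},\tag{6}$$
$$p(uc_3+u^6+p^4)^4=\theta^{1/8}+c_9\eta^{1/2}+wc_1^2+c_3c_5^2+(c_3+pc_9)^{1/2}.\tag{7}$$

**Finiteness.** Suppose that the normalized locus contains an irreducible curve. Equations (2)–(7) hold in the perfect closure of its function field. By (2)–(5), each pair $(u,p)$ allows only finitely many $f$, so $u$ or $p$ is nonconstant.

Choose a pole of $p$ if $p$ is nonconstant, and a pole of $u$ otherwise. The corresponding absolute value satisfies $|p|\ge1$ and $M=\max(|u|,|p|)>1$.

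Equations (2)–(4) give
$$|w|,|\beta|,|c_5|\le M^{1/2},\qquad|c_9|,|c_3|\le M,$$
and hence $|\eta|,|\kappa|\le M^5$. By (5), $|z|^4\le M^{11}$. The formulas for $z$ and $\theta$ now give $|c_1|\le M^{3/2}$ and $|\theta|\le M^{12}$.

By (6), $|pu^4|\le M^{3/2}$. So $|u|\le M^{3/8}$ and $|p|=M$. The left side of (7) then has absolute value $M^{17}$, while the right side has absolute value at most $M^4$. This contradiction proves Theorem 1(3).

## 8. Genus 12

We first use case 12a. Put $r=c_{23}$. Modulo $\pi$,
$$E_1=u[20]+r[24],\qquad E_3=t[24]+[28],\qquad Z_{15}=[40],$$
$$Z_5=u[24]+r[28]+[30],\qquad Z_7=v[20]+t[28]+r[30]+[32].$$
Thus $E_1=E_3=0$ implies
$$u\tau^2Z_5=r[24],\qquad(1+\tau^4)Z_5=(u+rt)[24].$$
If $(u,r)\ne(0,0)$, these equations force $Z_5=Z_3=0$. Then $Z_7=0$ and $Z_1=0$, contrary to Proposition 4(a). Hence $c_{19}=c_{23}=0$.

We may now use case 12b. Its rows are
$$\begin{aligned}
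E_1&=w[12]+v[14]+t[22]+[26]+\pi R_1+\pi^2(Z_1+c_3[4]),\\
E_3&=t[24]+[28]+\pi R_3+\pi^2(c_3[6]+c_5[8]+s[10]),\\
Z_7&=t[28]+[32]+\pi R_7+\pi^2(c_1[8]+c_3[10]+w[18]),\\
Z_{11}&=v[24]+t[32]+\pi R_{11}+\pi^2s[18],\\
Z_{13}&=w[24]+\pi R_{13}+\pi^2c_5[18],
\end{aligned}$$
where
$$\begin{aligned}
R_1&=c_5[6]+s[8]+c_9[10]+t^{1/2}[24],\\
R_3&=Z_3+c_9[12]+w[14]+v[16],\\
R_7&=c_5[12]+s[14]+c_9[16]+v[20],\\
R_{11}&=c_1[12]+c_3[14]+c_5[16]+c_9[20]+w[22]+[36],\\
R_{13}&=c_1[14]+c_3[16]+s[20]+c_9[22]+v[26]+t[34]+[38].
\end{aligned}$$
The last term of $R_1$ comes from $a_{23}$, by (1). Modulo $\pi$ we also have
$$\begin{aligned}
Z_5&=s[12]+c_9[14]+w[16]+t[26]+[30],\\
Z_9&=c_3[12]+c_5[14]+s[16]+w[20]+v[22]+t[30]+[34],\\
Z_{15}&=c_9[24]+v[28]+[40],\qquad Z_{17}=s[24]+w[28],\\
Z_{19}&=c_5[24]+c_9[28]+v[32]+t[40]+[44].
\end{aligned}$$

Set $Z_3=1$ and solve $E_3=0$ for $Z_1$, whose coefficient modulo $\pi$ is $\tau^2(1+t\tau^2)^{-1}\tau^5$. Then $E_1^0=E_1'=E_1''=0$. Put $b=v+t^3$ and $\rho=1+vt^{1/8}$.

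**Order 0.** We get
$$Z_7^0=t^{1/4}\tau,\qquad[16]^0=t^{1/8}+t\tau^2,\qquad Z_{11}^0=t^{5/4}\tau+b\tau^3 .$$
The equation $E_1^0=0$ gives $w=t^{1/2}b$. All $Z_j^0$ with $j\geq5$ are power series, and
$$Z_5^0=wt^{1/8}+(s+wt+c_9t^{1/2})\tau^2+O(\tau^4),\qquad Z_9^0=st^{1/8}+O(\tau^2),$$
$$Z_{17}^0=O(\tau^3),\qquad Z_{19}^0=vt^{1/4}\tau+O(\tau^3).$$

**Order 1.** Row 3 gives $\tau^2Z_7'=R_3^0=\rho+(c_9+t^4)\tau^2$. Eliminating the other first-order unknowns yields
$$E_1'=b\tau^{-1}R_3^0+\tau\big(t^{5/2}R_3^0+t^{3/2}R_7^0+t^{1/2}R_{11}^0+R_{13}^0\big)+R_1^0.\tag{8}$$

Suppose that $t=0$. Then $w=0$, and the coefficients of $\tau^{-1}$ and $\tau$ give $v=c_5=0$. Equation (8) becomes $(s^2\tau^2+c_9)\tau Z_5^0=0$, where $(1+\tau^4)Z_5^0=s\tau^2+c_9^2\tau^4$. Hence $s=c_9=0$. Only $c_3,c_1$ remain, so this part has dimension at most 2.

Now let $t\ne0$. The coefficient of $\tau^{-1}$ in (8) gives $s=t^{-1/16}b\rho^{1/2}$. The coefficient of $\tau$ is $t^{1/4}c_3^2$ plus a function of $t,v,c_9,c_5$. In the coefficient of $\tau^3$, the terms involving $c_1,c_3,c_5$ cancel, leaving
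$$c_9(s+wt+t^{1/2}c_9)^2+\big((t^{5/2}+tw^4)c_9+K\big)^2+t^{1/2}=0,\tag{9}$$
where
$$K=t^{13/2}+st^2+vw^4t^2+wt^3+s^4t+sw^4t^{1/2}+v^2t^{1/2}.$$
Equation (9) is a cubic in $c_9$ with leading coefficient $t$. Thus **$(t,v,c_5,c_1)$ determines $f$ up to at most three choices.**

If $b=t^{-1/8}$, write $t=a^8$. Then $v=a^{24}+a^{-1}$, $w=a^3$, $s=a^{11}$ and $K=a^2$. Equation (9) becomes $tc_9^3=0$, so in this case the choice is unique.

**Order 2.** We have $[32]'=\rho^{1/4}\tau^{-2}+O(1)$, and $Z_j'=O(\tau^{-3})$ for all $j\ge5$. Rows 3, 7, 11 and 13 give
$$Z_7''=v^{1/4}\rho^{1/32}\tau^{-5}+O(\tau^{-3}),\qquad Z_{11}''=tZ_7''+O(\tau^{-3}),\qquad Z_{13}''=O(\tau^{-3}).$$
The coefficient of $\tau^{-4}$ in $E_1''$ therefore gives
$$(bv^{1/2}+s)\rho^{1/16}=t^{1/128}.$$
This fails when $b=0$, so it confines $(t,v)$ to a curve.

Finally, suppose that $f+\delta x$ is also supersingular, and define $\Delta$ as in §6. Then $\Delta Z_1'=\Delta Z_7'=0$, and every $\Delta Z_j'$ is a power series. The extra terms in row 3 come only from $[24]$ and $[28]$, so $\Delta Z_7''=O(\tau)$. Rows 7, 11 and 13 now give
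$$\Delta Z_{11}''=t\delta[8]^0+O(\tau)=\delta t^{17/16}\tau^{-1}+O(\tau),$$
$$\Delta Z_{13}''=\delta[14]'+O(\tau)=\delta\rho^{1/2}\tau^{-1}+O(\tau).$$
The only constant extra term in row 1 comes from $a_{15}[16]$, and it is independent of $c_1$. So the constant term of $\Delta E_1''$ is $\delta^2(1+bt^{1/8})$. If $b\neq t^{-1/8}$, then $c_1$ is determined by the other coefficients.

We conclude that the part of the normalized locus with $t\neq0$ and $b=t^{-1/8}$ injects into $\mathbb A^3$ by $(t,c_5,c_1)$. The rest has dimension at most 2.

## 9. Proof of Theorem 1(2)

By §6 and §8, for $g=10$ and $g=12$ the normalized locus is the union of a set of dimension at most 2 and a locally closed set that injects into $\mathbb A^3$. It therefore has dimension at most 3, and at most one component of dimension 3. By (F1), the same holds for $\mathcal{HS}_g$. The irreducible family constructed in §3 has dimension 3, so its closure is that component. ∎
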